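\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, latexsym, amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue}

\title{A criterion for free abelian second cohomology of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcounter{definitionnum}
\newenvironment{definition}{\addvspace{12pt}\refstepcounter{definitionnum}
\noindent{\bf Definition \arabic{definitionnum}.}}{\par\addvspace{12pt}}
\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{12pt}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
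\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated relatively hyperbolic group. When $G$ and its peripheral subgroups are 1-ended, we prove that $H^2(G,\Z G)$ is free abelian if and only if, for each peripheral subgroup $P$, the group $H^2(P,\Z P)$ is countable and the relative group $H^2(P,\cC_P;\Z P)$ is free abelian. Here $\cC_P$ consists of stabilizers of the components left when the fixed point of $P$ is removed from the boundary. We deduce that a theorem of Mihalik and Swenson extends to all finitely generated groups. For finitely presented groups, we give a condition on $\cC_P$ under which their cohomological hypothesis on $P$ can be omitted. Omitting it altogether is impossible for finitely generated groups. For 1-ended finitely presented groups, omitting it is equivalent to Hopf's conjecture for all 1-ended finitely presented groups that contain $\Z^2$.
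\end{abstract}

\section{Introduction}

A conjecture usually attributed to H. Hopf asserts that $H^2(G,\Z G)$ is free abelian whenever $G$ is finitely presented. For such a group the conclusion is equivalent to semistability of the first homology at $\infty$ \cite{GM85}. M. Mihalik and E. Swenson \cite[Theorem 1.1]{MSa} verified the conjecture for 1-ended groups that are hyperbolic relative to 1-ended finitely presented proper subgroups, provided that the boundary is locally connected and the conjecture holds for the peripheral subgroups. We replace this sufficient condition by a necessary and sufficient one, and we assume only finite generation.

Let $G$ be hyperbolic relative to a finite collection $\cP$ of infinite proper subgroups. Each $P\in\cP$ fixes a point $p$ of the Bowditch boundary $\partial(G,\cP)$ and permutes the components of $\partial(G,\cP)-\{p\}$. Choose one component from each orbit, and let $\cC_P$ be the family of their stabilizers in $P$. We write $H^2(P,\cC_P;\Z P)$ for the relative cohomology of Bieri and Eckmann \cite{BE78}. Our main result is the following.

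\begin{theorem}\label{Main}
Let $G$ be a 1-ended finitely generated group, hyperbolic relative to a finite (possibly empty) collection $\cP$ of 1-ended proper subgroups. Then $H^2(G,\Z G)$ is free abelian if and only if both of the following hold for every $P\in\cP$:
\begin{enumerate}
\item[(i)] $H^2(P,\Z P)$ is countable.
\item[(ii)] $H^2(P,\cC_P;\Z P)$ is free abelian.
\end{enumerate}
\end{theorem}

Condition (i) is automatic for finitely presented groups. Condition (ii) is automatic unless $p$ is a cut point, since otherwise $\cC_P=\{P\}$ and the relative group is zero. The hypotheses on ends cause no loss of generality (Remark \ref{General}). In particular we obtain the following statement, with no assumption on presentations, ends, torsion or the boundary.

\begin{corollary}\label{CorA}
Let $G$ be a finitely generated group, hyperbolic relative to a finite collection $\cP$ of subgroups. If $H^2(P,\Z P)$ is free abelian for every $P\in\cP$, then so is $H^2(G,\Z G)$.
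\end{corollary}

For example, the peripheral subgroups may have the form $P=\Z\times K$ with $K$ an arbitrary finitely generated group, since then $H^2(P,\Z P)\cong H^1(K,\Z K)$.

For finitely presented $G$, Corollary \ref{CorA} is known. It follows from \cite{MSa} and the theorem of A. Dasgupta and C. Hruska \cite{DH} that connected Bowditch boundaries are locally connected; see the introduction of \cite{HM}. In the latter paper M. Haulmark and Mihalik prove the analogous statement for semistability of the fundamental group at $\infty$, again for finitely presented groups. These results all assume the desired conclusion for the peripheral subgroups. Mihalik and Swenson \cite{MSb} proved semistability without that assumption when $G$ and the peripheral subgroups are 1-ended and the boundary has no cut point. Theorem \ref{Main} lets us allow cut points.

Call a subgroup $C\le P$ {\it wide} if there is a chain $C=C_0\le C_1\le\cdots\le C_k=P$ in which $C_{j+1}=\langle C_j,g_j\rangle$ and $C_j\cap g_jC_jg_j^{-1}$ contains an infinite finitely generated subgroup. This is a variant of S. Popa's wq-normality \cite{Po06}. The group $P$ is wide in itself. If $g_1,\ldots,g_k$ generate $P$ and $a\in P$ has infinite order, then $\langle a,g_1ag_1^{-1},\ldots,g_kag_k^{-1}\rangle$ is wide.

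\begin{corollary}\label{CorB}
Let $G$ and $\cP$ be as in Theorem \ref{Main}, with $G$ finitely presented. If for each $P\in\cP$ some member of $\cC_P$ is wide in $P$, then $H^2(G,\Z G)$ is free abelian.
\end{corollary}

One would most like to remove every hypothesis on the peripheral subgroups. Since $K\ast\Z$ is hyperbolic relative to $K$, doing so for all finitely presented groups is the same as proving Hopf's conjecture. The natural question therefore concerns 1-ended groups. We answer it negatively for finitely generated groups. For finitely presented groups we do not settle it, but we identify the part of Hopf's conjecture to which it is equivalent.

\begin{corollary}\label{CorC}
(1) There is a 1-ended finitely generated group $G$, hyperbolic relative to a 1-ended proper subgroup, such that $H^2(G,\Z G)$ is not free abelian.

(2) The following statements are equivalent.
\begin{enumerate}
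\item[(a)] $H^2(G,\Z G)$ is free abelian for every 1-ended finitely presented group $G$ that is hyperbolic relative to proper subgroups.
\item[(b)] $H^2(K,\Z K)$ is free abelian for every 1-ended finitely presented group $K$ that contains $\Z^2$.
\end{enumerate}
\end{corollary}

The main step toward Theorem \ref{Main} is an exact sequence. Let $V\subset\partial(G,\cP)$ be the set of parabolic points. For $v\in V$ let $P_v$ be its stabilizer, and define the family $\cC_v$ as above. Restriction to $P_v$, followed by the projection $\Z G\to\Z P_v$, gives a map $r_v:H^2(G,\Z G)\to H^2(P_v,\Z P_v)$. For a finite set $F\subset V$ put
$$A_F=\bigcap_{v\in V-F}\ker r_v\ \subset\ H^2(G,\Z G).$$

\begin{theorem}\label{Seq}
Let $G$ and $\cP$ be as in Theorem \ref{Main}, and assume (i) for every $P\in\cP$. Then $H^2(G,\Z G)$ is countable and is the union of the subgroups $A_F$. For each finite $F\subset V$ there is an exact sequence
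$$\bigoplus_{p\in F}H^2(P_p,\cC_p;\Z P_p)\ \stackrel{\sigma}{\longrightarrow}\ A_F\ \stackrel{\mu}{\longrightarrow}\ \Hom\bigl(H_1(\partial(G,\cP)-F),\Z\bigr),$$
where $H_1$ is singular homology. The kernel of $\sigma$ is finitely generated, and is trivial when $|F|\le1$.
\end{theorem}

The case $F=\emptyset$ is closely related to the isomorphism between $H^2(G,\cP;\Z G)$ and the first \v Cech cohomology of the boundary. That isomorphism is due to M. Bestvina and G. Mess \cite{BM91} for hyperbolic groups, and to J. Manning and O. Wang \cite{MW} for pairs of type $F_\infty$. Puncturing the boundary allows us to treat classes that do not vanish on the peripheral subgroups. As in \cite{MSa}, we work in a cusped space and rely on local connectivity of its boundary, but we use cochains in place of proper homotopies.

Section \ref{Cors} derives the three corollaries. Section \ref{Coh} describes second cohomology by cochains on graphs, and Section \ref{Cusp} collects what we need about cusped spaces. Theorem \ref{Seq} is proved in Section \ref{PSeq}. In Section \ref{Acc} we show that a finitely generated group $P$ with $H^2(P,\Z P)$ countable is accessible, a fact that does not involve relative hyperbolicity. Theorem \ref{Main} is proved in Section \ref{PMain}.

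\section{The Proofs of Corollaries \ref{CorA}, \ref{CorB} and \ref{CorC}}\label{Cors}

This section uses Theorem \ref{Main} and results from the later sections, none of which depends on it. Peripheral subgroups of a finitely generated relatively hyperbolic group are finitely generated \cite[Proposition 2.29]{Os06}, and those of a finitely presented one are finitely presented \cite{DG13}. We also need three structure theorems.

\begin{theorem}\label{DS} (see \cite{DS05}, Corollary 1.14)
Let $G$ be finitely generated and hyperbolic relative to $\cP$. If $P\in\cP$ is the fundamental group of a finite graph of groups with finite edge groups, then $G$ remains relatively hyperbolic when $P$ is replaced by the infinite vertex groups.
\end{theorem}

\begin{theorem}\label{Bow} (\cite{Bow12}, Section 10)
Let $G$ be finitely generated and hyperbolic relative to infinite subgroups $\cP$. Then $G$ is the fundamental group of a finite graph of groups with finite edge groups, in which each member of $\cP$ is conjugate into a vertex group. Moreover, each vertex group is hyperbolic relative to the peripheral subgroups it contains, and does not split over a finite subgroup relative to them.
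\end{theorem}

\begin{theorem}\label{Dah} (\cite{Da03}, Theorem 0.1(2))
Let $B$ be finitely generated and hyperbolic relative to an infinite subgroup $C$. If $C$ embeds in a finitely generated group $K$, then $K\ast_CB$ is hyperbolic relative to $K$.
\end{theorem}

By Stallings' theorem, a finite tree of finitely generated 1-ended groups with infinite edge groups has 1-ended fundamental group. For finitely presented groups, compare the next lemma with \cite[Theorem 4]{M87}.

\begin{lemma}\label{MV}
Let a finitely generated group $K$ be the fundamental group of a finite graph of groups with finite edge groups and vertex groups $K_w$. Then $H^2(K,\Z K)$ is free abelian if and only if every $H^2(K_w,\Z K_w)$ is.
\end{lemma}

\begin{proof}
The $K_w$ are finitely generated. A finite group has no cohomology in positive degrees with free coefficients, so the Mayer--Vietoris sequence gives $H^2(K,\Z K)\cong\bigoplus_wH^2(K_w,\Z K)$. The group $H^2(K_w,\Z K_w)$ is a direct summand of $H^2(K_w,\Z K)$. If it is free abelian, then $H^2(K_w,\Z K)$ is a direct sum of copies of it, by Lemma \ref{Count}.
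\end{proof}

\begin{proof} (of Corollary \ref{CorA})
By Lemma \ref{Count} and Theorem \ref{Access}, each $P\in\cP$ is accessible. By Theorem \ref{DS} and Lemma \ref{MV} we may therefore assume that every $P\in\cP$ is 1-ended. A 1-ended subgroup is elliptic in every splitting over a finite group. Hence the vertex groups in Theorem \ref{Bow} are finite or 1-ended, and by Lemma \ref{MV} it suffices to treat each of them. There is nothing to prove for one that is finite or peripheral. So we may assume the hypotheses of Theorem \ref{Main}.

Condition (i) holds by Lemma \ref{Count}. The family $\cC_P$ consists of finitely many finitely generated groups (Lemma \ref{Comp}). Since $P$ is 1-ended, the sequence (\ref{LES}) of Section \ref{Coh} becomes
$$0\to\bigoplus_{C\in\cC_P}H^1(C,\Z P)\to H^2(P,\cC_P;\Z P)\to H^2(P,\Z P).$$
The outer groups are free abelian, so (ii) holds.
\end{proof}

\begin{remark}\label{General}
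Theorem \ref{Main} gives a criterion for every finitely generated relatively hyperbolic group. Condition (i) is always necessary, by Lemmas \ref{Count} and \ref{Retract}. When it holds, the peripheral subgroups are accessible. The first paragraph of the last proof then reduces the question to finitely many vertex groups, each of which is finite, peripheral, or as in Theorem \ref{Main}.
\end{remark}

\begin{proof} (of Corollary \ref{CorB})
Since $G$ is finitely presented, $H^2(G,\Z G)$ is countable, and (i) follows from Lemma \ref{Retract}. By (\ref{LES}) and Lemma \ref{Comp}, $H^2(P,\cC_P;\Z P)$ is countable. It is therefore enough to show that this group is $\aleph_1$-free, meaning that its countable subgroups are free. All $\Hom$ and $\Ext$ groups below are over $\Z P$, and $\Delta_W$ denotes the kernel of the augmentation $\Z[W]\to\Z$.

Let $C\in\cC_P$ be wide, with chain $C_0\le\cdots\le C_k$, and put $\Delta_j=\Delta_{P/C_j}$. The kernel $I_j$ of the surjection $\Delta_j\to\Delta_{j+1}$ is generated as a module by $g_jC_j-C_j$. This element is fixed by an infinite finitely generated subgroup $E$, so there is an exact sequence $0\to M\to\Z[P/E]\to I_j\to0$. As $E$ is infinite, $\Hom(\Z[P/E],\Z P)=0$. Hence $\Hom(I_j,\Z P)=0$, and we have exact sequences
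$$0\to\Hom(M,\Z P)\to\Ext^1(I_j,\Z P)\to H^1(E,\Z P),$$
$$0\to\Ext^1(\Delta_{j+1},\Z P)\to\Ext^1(\Delta_j,\Z P)\to\Ext^1(I_j,\Z P).$$
The group $\Hom(M,\Z P)$ embeds in a product of copies of $\Z$, and $H^1(E,\Z P)$ is free abelian. So $\Ext^1(I_j,\Z P)$ is $\aleph_1$-free. Since $\Delta_k=0$, downward induction shows that $\Ext^1(\Delta_0,\Z P)$ is $\aleph_1$-free and that $\Hom(\Delta_0,\Z P)=0$.

Finally, $\Delta_{P/\cC_P}/\Delta_0\cong\bigoplus\Z[P/C']$, where $C'$ runs over the other members of $\cC_P$. This gives an exact sequence
$$0\to\bigoplus H^1(C',\Z P)\to H^2(P,\cC_P;\Z P)\to\Ext^1(\Delta_0,\Z P)$$
whose outer groups are $\aleph_1$-free.
\end{proof}

\begin{proof} (of Corollary \ref{CorC})
(1) Let $P=(\Z/2)\wr\Z$ be the lamplighter group, which is 1-ended. A vertex of its standard Cayley graph consists of a finite set of lit lamps in $\Z$ and a position in $\Z$. Define a finitely supported 1-cochain $b_k$ as follows. It equals $1$ on each edge that switches on lamp $0$ while all lit lamps lie in $[-k,k]$, it equals $-1$ on the reverse edges, and it is zero elsewhere.

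A loop of length at most $k$ through such an edge never lights a lamp outside $[-k,k]$. Along this loop $b_k$ is the coboundary of the state of lamp $0$. Hence $b_k$ vanishes on all loops of length at most $k$. It has value $1$ on the loop from the identity that switches the lamps $0,k+1,0,k+1$ in this order. By Lemma \ref{Count}, $H^2(P,\Z P)$ is uncountable.

Let $B$ be a closed orientable surface group of genus 2 and $C$ a maximal cyclic subgroup, so that $B$ is hyperbolic relative to $C$. Embed $C$ in $P$. Then $G=P\ast_CB$ is 1-ended, and is hyperbolic relative to $P$ by Theorem \ref{Dah}. Condition (i) of Theorem \ref{Main} fails.

(2) Assume (a), and let $K$ be as in (b). Let $B$ be the figure-eight knot group, which is 1-ended and hyperbolic relative to its cusp subgroup $C\cong\Z^2$. The group $G=K\ast_CB$ is 1-ended, finitely presented and hyperbolic relative to $K$. Since $H^1(C,\Z G)=0$, the sequence
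$$0\to H^2(G,\Z G)\to H^2(K,\Z G)\oplus H^2(B,\Z G)\to H^2(C,\Z G)$$
is exact. Its outer groups are free abelian. Hence so are the middle group and its summand $H^2(K,\Z K)$.

Assume (b), and let $G$ be as in (a). By Dunwoody's accessibility theorem \cite{Dun85} and Theorem \ref{DS}, we may assume that each $P\in\cP$ is 1-ended and finitely presented. Then (i) holds. Write $\cC_P=\{C_1,\ldots,C_m\}$; these groups are infinite and finitely generated by Lemma \ref{Comp}. Form $K$ by amalgamating $P$ with $D_j=C_j\times\Z^2$ along $C_j$, for each $j$. The group $K$ is 1-ended and contains $\Z^2$. It is finitely presented, being obtained from $P$ by adding $2m$ generators and finitely many commutation relations.

Let $W=\bigsqcup K/D_j$, a set of vertices of the Bass--Serre tree. The boundary map identifies $\Delta_W$ with the group of 1-chains whose boundary vanishes at every vertex in $K/P$. Thus $\Delta_W$ is induced from the $P$-module $\Delta_{P/\cC_P}$. It follows that $H^2(P,\cC_P;\Z P)$ is a summand of $H^2(K,\{D_j\};\Z K)$. The $D_j$ are 1-ended, so by (\ref{LES}) the latter group embeds in $H^2(K,\Z K)$, which is free abelian by (b). Hence (ii) holds, and Theorem \ref{Main} gives (a).
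\end{proof}

\section{Second Cohomology and Cochains on Graphs}\label{Coh}

We use the following facts about abelian groups \cite[Section 19]{Fu70}. A product of copies of $\Z$ is $\aleph_1$-free, but $\Z^{\mathbb N}$ is not free. A countable torsion-free group is free if all its subgroups of finite rank are free (Pontryagin's criterion). Both freeness and $\aleph_1$-freeness pass to subgroups and extensions.

If $C$ is a finitely generated subgroup of $P$, then $H^1(C,\Z P)$ is a direct sum of copies of $H^1(C,\Z C)$. So it is free abelian, and it is zero when $C$ is 1-ended \cite[Section 13.5]{G}. For a finite nonempty family $\cC$ of subgroups of $P$, put $P/\cC=\bigsqcup_{C\in\cC}P/C$. By definition $H^2(P,\cC;\Z P)=\Ext^1_{\Z P}(\Delta_{P/\cC},\Z P)$, and there is an exact sequence \cite{BE78}
\begin{equation}\label{LES}
H^1(P,\Z P)\to\bigoplus_{C\in\cC}H^1(C,\Z P)\to H^2(P,\cC;\Z P)\to H^2(P,\Z P).
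\end{equation}

A {\it cochain} on a graph is an integer valued function on oriented edges that changes sign under reversal. It is {\it finite} if its support is finite. It is {\it exact} if it is the coboundary $du$ of an integer valued function $u$ on the vertices, with no restriction on the support of $u$. Equivalently, it vanishes on all cycles. Cycles are finite integral 1-cycles, and ``almost all'' means all but finitely many.

\begin{definition}
Let $P$ act on a graph. A cochain $b$ is {\it admissible} if for each cycle $z$ we have $b(gz)=0$ for almost all $g\in P$.
\end{definition}

\begin{lemma}\label{Model}
Let $P$ act on a connected graph with vertex set $W$, with finitely many orbits of edges and finite edge stabilizers. Then $\Ext^1_{\Z P}(\Delta_W,\Z P)$ is the group of admissible cochains modulo sums of finite and exact cochains. This group is torsion-free. If $P$ acts freely on $W$, it is $H^2(P,\Z P)$.
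\end{lemma}

\begin{proof}
Consider the sequence $0\to Z_1\to C_1\to\Delta_W\to0$, where $Z_1$ and $C_1$ are the modules of cycles and 1-chains. The module $C_1$ is a finite sum of modules induced from rank one lattices over finite groups. So $\Ext^1(C_1,-)$ vanishes on free modules, and $\Ext^1(\Delta_W,\Z P)$ is the cokernel of $\Hom(C_1,\Z P)\to\Hom(Z_1,\Z P)$.

For a $P$-module $M$, taking the coefficient of $1$ identifies $\Hom_{\Z P}(M,\Z P)$ with the group of homomorphisms $b:M\to\Z$ such that, for each $m\in M$, $b(gm)=0$ for almost all $g$. For $M=C_1$ these are the finite cochains. Every homomorphism $Z_1\to\Z$ extends to a cochain, uniquely up to an exact one. This proves the first assertion. If $W$ is a free $P$-set, then $\Ext^1(\Delta_W,\Z P)=\Ext^2(\Z,\Z P)$.

Suppose $nb-du$ is finite, where $n\geq1$. Write $u=u'+nw$ with $0\le u'<n$. Then $du'$ vanishes on every edge where $du$ is divisible by $n$, so $du'$ is finite. Hence $b-dw$ is finite, and the group is torsion-free.
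\end{proof}

Call an action of $P$ on a connected locally finite graph {\it geometric} if it is cocompact and free on vertices. For such an action, $b$ is admissible exactly when, for each $\ell$, it vanishes on almost all loops of length at most $\ell$. We then write $\cZ(P)=\Hom_{\Z P}(Z_1,\Z P)$ for the group of admissible cochains modulo exact ones. Let $\cZ_R(P)$ be the subgroup of elements that vanish on all loops of length at most $R$. These loops form finitely many orbits, so $\cZ(P)/\cZ_R(P)$ is countable. Also, $H^2(P,\Z P)$ is the quotient of $\cZ(P)$ by a countable subgroup.

\begin{lemma}\label{Count}
Let $P$ act geometrically on a graph. Then $H^2(P,\Z P)$ is countable if and only if $\cZ_R(P)=0$ for some $R$. These conditions hold if $H^2(P,\Z P)$ is free abelian. When they hold, $H^2(P,\bigoplus_I\Z P)=\bigoplus_IH^2(P,\Z P)$ for every set $I$.
\end{lemma}

\begin{proof}
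If $\cZ_R(P)=0$, then $H^2(P,\Z P)$ is countable. Moreover, a module homomorphism $Z_1\to\bigoplus_I\Z P$ has only finitely many coordinates that are nonzero on loops of length at most $R$, and its other coordinates vanish. This gives the last assertion.

Suppose that no $\cZ_R(P)$ is zero. These groups have trivial intersection, so we can choose $R_1<R_2<\cdots$ and $b_k\in\cZ_{R_k}(P)-\cZ_{R_{k+1}}(P)$. Each orbit of cycles is killed by almost all $b_k$. Thus $(n_k)\mapsto\sum n_kb_k$ defines a homomorphism $\Z^{\mathbb N}\to\cZ(P)$. Considering the first nonzero $n_k$ shows that it is injective. So $H^2(P,\Z P)$ contains a group $\Z^{\mathbb N}/N$ with $N$ countable, and is uncountable. If $H^2(P,\Z P)$ were free, then $\Z^{\mathbb N}\cong N\oplus(\Z^{\mathbb N}/N)$ would be free, which is false.
\end{proof}

\section{Cusped Spaces and Parabolic Points}\label{Cusp}

In this section $G$ is finitely generated and hyperbolic relative to a finite collection $\cP$ of infinite proper subgroups. Let $X$ be the 1-skeleton of the cusped space of D. Groves and J. Manning \cite{GMa08}. It is obtained from a Cayley graph of $G$ by attaching a horoball to each coset $gP$, $P\in\cP$. The horoball has a vertex $(x,k)$ of {\it depth} $k$ for each $x\in gP$ and $k\ge0$, with $(x,0)=x$. Vertical edges join $(x,k)$ to $(x,k+1)$. For $k\geq1$, a horizontal edge joins $(x,k)$ to $(y,k)$ when $x\ne y$ are at distance at most $2^k$ in the word metric of the coset.

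The graph $X$ is locally finite and hyperbolic \cite[Theorem 3.25]{GMa08}, $G$ acts freely on its vertices, and $\partial X=\partial(G,\cP)$. Let $\bar X=X^0\cup\partial X$. This is a compact metrizable space in which the vertices are isolated and dense. An edge, path or cycle lies {\it in} a subset of $\bar X$ if its vertices do. A statement holds {\it near} $\xi\in\partial X$ if it holds for all vertices or edges in some neighborhood of $\xi$ in $\bar X$.

The horoballs correspond to the parabolic points $v\in V$. Let $\cH_v$ be the part of the horoball of depth at least 1, and $\Gamma_v$ the part of depth exactly 1. The $\cH_v$ are pairwise disjoint, and $v$ is the only accumulation point of $\cH_v$. The stabilizer $P_v$ acts geometrically on $\Gamma_v$, and transitively on its vertices. Let $\Gamma$ be the full subgraph of $X$ on the vertices of depth at most 1. Then $G$ acts geometrically on $\Gamma$. For a finite set $F\subset V$ put
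$$X_F=\Gamma\cup\bigcup_{v\in V-F}\cH_v,\qquad Y_F=X_F^0\cup(\partial X-F).$$
Then $X_F$ is a connected full subgraph of $X$, and $Y_F$ is open in $\bar X$. We write $X_p$ and $Y_p$ when $F=\{p\}$. The next two lemmas are standard.

\begin{lemma}\label{Fill}
There is an integer $L$ such that every cycle in $X$ is a sum of loops of length at most $L$, and the following hold for each $\xi\in\partial X$.
\begin{enumerate}
\item Each neighborhood $U$ of $\xi$ contains a neighborhood $U'$ such that any two vertices of $U'$ are joined by a path in $U$, and every cycle in $U'$ is a sum of loops of length at most $L$ in $U$.
\item For each compact $Q\subset\bar X-\{\xi\}$ there is a compact $Q'\subset\bar X-\{\xi\}$ such that every cycle in $Q$ is a sum of loops of length at most $L$ in $Q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Join one vertex of a loop to all the others by geodesics. Consecutive geodesics fellow travel. So the loop is a sum of loops of length at most $L$, each within distance $L$ of one of these geodesics, where $L$ depends only on the hyperbolicity constant.

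Now suppose $x_n\to\alpha$ and $y_n\to\beta$ in $\bar X$, and let $z_n$ be within distance $L$ of a geodesic $[x_n,y_n]$. Every accumulation point of $(z_n)$ in $\partial X$ is $\alpha$ or $\beta$, and if $\alpha=\beta\in\partial X$, then $z_n\to\alpha$. Both statements follow.
\end{proof}

\begin{lemma}\label{Para}
Let $p\in V$. If $Q\subset\bar X-\{p\}$ is compact and $U$ is a neighborhood of $p$, then $gQ\subset U$ for almost all $g\in P_p$. The action of $P_p$ on $Y_p$ is proper and cocompact.
\end{lemma}

\begin{proof}
Take Gromov products at a vertex $x_0\in\Gamma_p$. As $g\to\infty$ in $P_p$, both $gx_0$ and $g^{-1}x_0$ tend to $p$. Enlarge $Q$ to a compact neighborhood that misses $p$. For its vertices $x$, the products $(x|g^{-1}x_0)$ are uniformly bounded. Hence
$$(gx|gx_0)=d(x_0,gx_0)-(x|g^{-1}x_0)\to\infty$$
uniformly. This proves the first assertion, and with it properness.

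Let $Q_0$ be the closure of the set of vertices $x\in X_p$ for which $x_0$ is a nearest vertex of $\Gamma_p$. A geodesic from such an $x$ to $x_0$, followed by the vertical ray at $x_0$, is a geodesic. So $p\notin Q_0$. The set $P_pQ_0$ contains every vertex of $X_p$, and is closed in $Y_p$ by properness. Hence it equals $Y_p$.
\end{proof}

\begin{lemma}\label{Retract}
If $H^2(G,\Z G)$ is countable, then so is $H^2(P,\Z P)$ for each $P\in\cP$.
\end{lemma}

\begin{proof}
Let $P=P_p$, with $x_0$ and $Q_0$ as in the last proof. For each vertex $x\in\Gamma$ choose $g_x\in P$ with $x\in g_xQ_0$, so that $g_xx_0=x$ when $x\in\Gamma_p$. Put $\pi(x)=g_xx_0$. Extend $\pi$ to a retraction $\Gamma\to\Gamma_p$ that sends edges to geodesics of $\Gamma_p$. For each compact $Q\subset Y_p$, properness gives a finite set $\Phi_Q\subset P$ such that, for all $g\in P$, the map $\pi$ sends the vertices of $gQ\cap\Gamma$ into $g\Phi_Qx_0$.

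Fix a compact neighborhood $Q_1$ of $Q_0$ in $Y_p$. There is a number $D$ such that $\pi$ sends each loop of $\Gamma$ lying in a translate of $Q_1$ into a ball of radius $D$ in $\Gamma_p$. The image is then a sum of loops of length at most $R=2D+1$.

For any $\ell$, almost all loops of length at most $\ell$ in $\Gamma$ that meet $Q_0$ lie in $Q_1$. So the loops of length at most $\ell$ that lie in no translate of $Q_1$ form finitely many $P$-orbits. If $z$ is one of them, the loops $\pi(gz)$ have bounded length and leave every finite set as $g\to\infty$ in $P$.

It follows that if $b$ is an admissible cochain on $\Gamma_p$ vanishing on all loops of length at most $R$, then $b\circ\pi$ is admissible on $\Gamma$. As $b\circ\pi$ restricts to $b$, the group $\cZ_R(P)$ embeds in the countable group $\cZ(G)$. Hence $\cZ(P)$ is countable.
\end{proof}

The following theorem is our only deep input about boundaries. Connectedness is \cite[Proposition 10.1]{Bow12}, and local connectedness is \cite[Theorem 1.1]{DH}. For $\cP=\emptyset$ it comes from \cite{BM91}, \cite{Bow99} and \cite{Sw96}.

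\begin{theorem}\label{LC}
If $G$ is 1-ended, then $\partial X$ is connected and locally connected. In particular, it is locally path connected.
\end{theorem}

For $p\in V$, let $\cE_p$ be the set of components of $\partial X-\{p\}$. As a $P_p$-set it is $P_p/\cC_p$.

\begin{lemma}\label{Comp}
If $G$ is 1-ended, then $\cC_p$ is a finite family of infinite finitely generated groups.
\end{lemma}

\begin{proof}
The components of $\partial X-\{p\}$ are open, so a compact subset meets only finitely many of them. By Lemma \ref{Para} there are finitely many orbits of components, and the stabilizer of each component acts on it properly and cocompactly. A component is connected and locally compact, so its stabilizer is finitely generated. It is not compact, because $\partial X$ is connected, so its stabilizer is infinite.
\end{proof}

\section{The Proof of Theorem \ref{Seq}}\label{PSeq}

Throughout this section the hypotheses of Theorem \ref{Seq} are in force, and $F$ denotes a finite subset of $V$. We compute $H^2(G,\Z G)$ with cochains on $\Gamma$, as in Lemma \ref{Model}. The map $r_v$ is then restriction to $\Gamma_v$.

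\begin{definition}
An {\it $F$-cochain} is a cochain on $X_F$ that is admissible on $\Gamma$ and is zero on $\cH_v$ for every $v\notin F$. Its class $[b]\in H^2(G,\Z G)$ is the class of its restriction to $\Gamma$. It is {\it flat} if it is zero near every point of $\partial X-F$.
\end{definition}

\begin{lemma}\label{Rep}
\begin{enumerate}
\item For each $\ell$, an $F$-cochain vanishes on almost all loops of length at most $\ell$ in $X_F$.
\item $H^2(G,\Z G)$ is countable and is the union of the $A_F$. The subgroup $A_F$ is the set of classes of $F$-cochains.
\item If $b$ is an $F$-cochain and $[b]=0$, then $b-du$ is finite for some function $u$ on the vertices of $X_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The loops of length at most $\ell$ in $X$ that meet $\Gamma$ form finitely many $G$-orbits. For a representative $z$ of each, form a loop $z'$ in $\Gamma$ by replacing every excursion to depth greater than 1 with a path in the corresponding $\Gamma_v$. If $b$ is an $F$-cochain and $gz$ lies in $X_F$, then $b(gz)=b(gz')$. This is zero for almost all $g$. A loop in $X_F$ that misses $\Gamma$ lies in a horoball on which $b$ is zero.

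(2) By Lemma \ref{Count}, choose $R$ so that $\cZ_R(P_v)=0$ for the action on $\Gamma_v$, for all $v$. Let $b$ be admissible on $\Gamma$. For all $v$ outside some finite set $F'$, the cochain $b$ vanishes on the loops of length at most $R$ in $\Gamma_v$, and so is exact on $\Gamma_v$. The $\Gamma_v$ are disjoint. After subtracting an exact cochain, $b$ therefore extends by zero to an $F'$-cochain. In particular $[b]\in A_{F'}$.

If $[b]\in A_F$, then for each of the finitely many $v\in F'-F$ the restriction of $b$ to $\Gamma_v$ is a sum of a finite and an exact cochain. Subtracting finite and exact cochains on $\Gamma$ with these restrictions, we obtain an $F$-cochain in the same class. Conversely, the class of an $F$-cochain clearly lies in $A_F$.

Choose $R'\ge R$ to bound the lengths of the loops $z'$ used in (1) for $\ell=L$. If $b$ vanishes on all loops of length at most $R'$, then we may take $F'=\emptyset$. The resulting $\emptyset$-cochain vanishes on all loops of length at most $L$ in $X$, so it is exact by Lemma \ref{Fill}. Thus $\cZ_{R'}(G)=0$, and $H^2(G,\Z G)$ is countable.

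(3) Choose $u$ so that $b-du$ is finite on $\Gamma$. Then $u$ is constant on almost all $\Gamma_v$. For every $v\notin F$ it is constant off a finite subset of $\Gamma_v$, because $\Gamma_v$ is 1-ended. Change $u$ at finitely many vertices to make it constant on each of these graphs, and extend it by the same constant over $\cH_v$.
\end{proof}

\begin{lemma}\label{Local}
Let $\xi\in\partial X-F$. Every $F$-cochain is exact near $\xi$. If $du=0$ near $\xi$, then $u$ is constant near $\xi$.
\end{lemma}

\begin{proof}
By Lemma \ref{Rep}(1), an $F$-cochain vanishes on all loops of length at most $L$ in some neighborhood $U\subset Y_F$ of $\xi$. Both assertions now follow from Lemma \ref{Fill}(1).
\end{proof}

When $du=0$ near $\xi$, we call this constant the {\it boundary value} of $u$ at $\xi$. It is a locally constant function of $\xi$ where it is defined.

\begin{lemma}\label{Mono}
There is a homomorphism $\mu:A_F\to\Hom(H_1(\partial X-F),\Z)$ whose kernel is the set of classes of flat $F$-cochains.
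\end{lemma}

\begin{proof}
Let $b$ be an $F$-cochain. For $\xi\in\partial X-F$, consider the germs at $\xi$ of functions $u$ with $du=b$ near $\xi$. By Lemma \ref{Local}, $\Z$ acts simply transitively on these germs by adding constants. A function $u$ defined near $\xi$ gives germs at all nearby boundary points. So the germs form a principal $\Z$-bundle over $\partial X-F$.

Let $\mu(b)$ be the monodromy of this bundle. It is additive in $b$. It is zero when $[b]=0$, since the function in Lemma \ref{Rep}(3) then gives a section. Thus $\mu$ is defined on $A_F$. For a flat cochain, the zero function gives a section.

Conversely, suppose $\mu(b)=0$. By Theorem \ref{LC}, $\partial X-F$ is locally path connected, so the bundle has a section $s$. Cover $\partial X-F$ by open subsets of $Y_F$, on each of which $b$ has a primitive representing $s$. As $Y_F$ is locally compact and separable metrizable, we can choose compact sets $K_1,K_2,\ldots$, locally finite in $Y_F$, whose interiors cover $\partial X-F$, and such that each $K_i$ lies in one of the open sets. Let $u_i$ be the corresponding primitive.

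For a vertex $x$ put $u(x)=u_i(x)$, where $i$ is least with $x\in K_i$, and put $u(x)=0$ if there is no such $i$. A small neighborhood of $\xi\in\partial X-F$ is covered by the finitely many $K_i$ that contain $\xi$, and meets no others. The corresponding $u_i$ all have germ $s(\xi)$. Hence $b-du$ is zero near $\xi$.

It remains to make $b-du$ zero on the horoballs. For $v\notin F$, redefine $u$ on all of $\cH_v$ to be the constant value that the germ $s(v)$ takes on $\cH_v$. Such a value exists because $b$ is zero on $\cH_v$ and $\cH_v$ is 1-ended. We claim that the germs of $u$ are unchanged. This uses the following observation, which we need again below:
\begin{equation}\label{Null}
\text{the diameters of the sets $\cH_v\cup\{v\}$ in $\bar X$ tend to zero.}
\end{equation}
Indeed, each vertex of $\cH_v$ is joined to $v$ by a geodesic ray in $\cH_v$, and each finite set meets only finitely many $\cH_v$.

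Now let $u'$ be a primitive representing $s$ on an open neighborhood $U$ of $\xi$. If $\cH_v\cup\{v\}\subset U$, then $u'$ is constant on $\cH_v$ and agrees there with the new $u$. By (\ref{Null}), every $\cH_v$ with $v\neq\xi$ that comes close enough to $\xi$ is of this kind. If $\xi\in V$, then $u'$ and $u$ also agree on $\cH_\xi$ near $\xi$. This proves the claim, and $b-du$ is a flat $F$-cochain.
\end{proof}

Next we construct $\sigma$.

\begin{lemma}\label{Rho}
For $p\in V$ there is a locally constant $P_p$-equivariant map $\rho_p:Y_p\to\cE_p$ that sends each boundary point to its component and is constant on $\cH_v$ for every $v\ne p$.
\end{lemma}

\begin{proof}
Choose finitely many compact sets $K_j\subset Y_p$, each meeting exactly one component $e_j\in\cE_p$, such that the translates of their interiors cover $\partial X-\{p\}$. Take one vertex $x$ from each $P_p$-orbit. If $x$ lies in some $gK_j$, choose one such pair $(g,j)$ and put $\rho_p(x)=ge_j$. Otherwise define $\rho_p(x)$ arbitrarily. Extend equivariantly, which is possible since the action on vertices is free.

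By properness, a small neighborhood of $\xi\in\partial X-\{p\}$ meets only those $gK_j$ that contain $\xi$. For these, $ge_j$ is the component of $\xi$. So $\rho_p$ is locally constant. Finally, for $v\ne p$, redefine $\rho_p$ on $\cH_v$ to be the component of $v$. By (\ref{Null}), if $x_n\in\cH_{v_n}$ and $x_n\to\xi\in\partial X$, then $v_n\to\xi$. So the new map is still locally constant.
\end{proof}

Call an edge of $X_p$ a {\it $p$-edge} if $\rho_p$ takes different values at its endpoints. The $p$-edges lie in $\Gamma$. A compact subset of $Y_p$ meets only finitely many of them, so they form finitely many $P_p$-orbits and accumulate only at $p$.

Let $\Lambda_p$ be the graph with vertex set $\cE_p$ that has one edge from $\rho_p(x)$ to $\rho_p(y)$ for each $p$-edge from $x$ to $y$. Then $\rho_p$ defines a surjection $X_p\to\Lambda_p$ that collapses all other edges. So $\Lambda_p$ is connected, and by Lemma \ref{Model} its admissible cochains compute $H^2(P_p,\cC_p;\Z P_p)$.

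Let $c$ be an admissible cochain on $\Lambda_p$, and let $z$ be a loop in $\Gamma$. The elements $g\in G$ for which $gz$ contains a $p$-edge lie in finitely many cosets $P_pg_j$. For almost all $h\in P_p$ we have $c(h\rho_p(g_jz))=0$. Thus the pullback $\rho_p^*c$ is admissible on $\Gamma$, and it is a flat $F$-cochain whenever $p\in F$. Pullback preserves finite cochains and exact cochains. We may therefore define
$$\sigma\bigl(([c_p])_{p\in F}\bigr)=\Bigl[\sum_{p\in F}\rho_p^*c_p\Bigr],$$
and $\mu\sigma=0$. The next two lemmas show that every class of a flat cochain arises in this way.

\begin{lemma}\label{Far}
Let $b$ be an $F$-cochain, let $p\in F$, and let $Q\subset Y_p$ be compact. For almost all $g\in P_p$, the set $gQ$ lies in $Y_F$ and $b$ is exact on $gQ$.
\end{lemma}

\begin{proof}
Take $Q'\supset Q$ as in Lemma \ref{Fill}(2), with $\xi=p$. It meets $\cH_p$ in a finite set. So only finitely many loops of length at most $L$ in $Q'$ leave $X_p$. The integer combinations of these loops that are supported in $X_p$ form a finitely generated group, with generators $z_1,\ldots,z_m$. Every cycle in $Q$ is then a combination of the $z_i$ and of loops of length at most $L$ in $Q'\cap X_p$.

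By Lemma \ref{Para}, the translates of $Q'$ and of the $z_i$ converge to $p$, and $Y_F$ coincides with $Y_p$ near $p$. By Lemma \ref{Rep}(1), for almost all $g$ the cochain $b$ vanishes on each $gz_i$ and on every loop of length at most $L$ in $gQ'\cap X_p$.
\end{proof}

\begin{lemma}\label{Normal}
Let $b$ be a flat $F$-cochain and $p\in F$. There are an admissible cochain $c$ on $\Lambda_p$, and a function $u$ on the vertices of $X_F$ that is zero near each point of $\partial X-\{p\}$, such that $b=du+\rho_p^*c$ near $p$.
\end{lemma}

\begin{proof}
Write $P=P_p$ and $\rho=\rho_p$. Choose a compact $Q_0\subset Y_p$ whose translates cover $Y_p$, large enough that every edge of $X_p$ lies in a translate. The set $\rho(Q_0)$ is finite. Enlarge $Q_0$ so that, for each $e\in\rho(Q_0)$, it contains a ray on which $\rho=e$ and which converges to a point of $e$.

There is a compact $Q_1$, with $Q_0\subset Q_1\subset Y_p$, in which any two vertices of $Q_0$ can be joined. To see this, cover $Q_0\cap\partial X$ by the interiors of finitely many sets $U'$ as in Lemma \ref{Fill}(1), with each $U$ a compact subset of $Y_p$. Only finitely many vertices of $Q_0$ remain, and $X_p$ is connected.

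For each vertex $x$ of $X_F$ choose $g_x\in P$ with $x\in g_xQ_0$. Choose a ray $\gamma_x$ in $g_xQ_1$ that starts at $x$ and converges to a point of the component $\rho(x)$. If $g_xQ_1\subset Y_F$, then by flatness $b$ is zero on a tail of $\gamma_x$, and we put $u(x)=-b(\gamma_x)$. Otherwise put $u(x)=0$.

\medskip
\noindent{\bf Claim} {\it Let $Q\subset Y_p$ be compact. For almost all $g\in P$, the function $u$ is zero near each point of $gQ\cap\partial X$, and there is a function $f:\cE_p\to\Z$ with $b=du+d(f\circ\rho)$ on $gQ$.}
\medskip

Let $Q^+\subset Y_p$ be a compact neighborhood of $Q$. Let $Q_2$ be the union of the finitely many translates $hQ_1$ for which $hQ_0$ meets $Q^+$. It meets finitely many components $e\in\cE_p$. By local connectedness, each $Q_2\cap e$ lies in a compact connected subset of $e$. Let $Q_3\subset Y_p$ be a compact neighborhood of the union of $Q_2$ and these connected sets.

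By Lemma \ref{Far}, for almost all $g$ we have $gQ_3\subset Y_F$ and $b=dw$ on $gQ_3$ for some $w$. Since $b$ is flat, $w$ has locally constant boundary values at the boundary points in the interior of $gQ_3$. By the choice of $Q_3$, its boundary values on $gQ_2\cap\partial X$ have the form $f\circ\rho$ for some $f:\cE_p\to\Z$. If $x\in gQ^+$, then $g_xQ_1\subset gQ_2$. Summing $dw$ along $\gamma_x$ gives
$$u(x)=w(x)-f(\rho(x)).$$
Both parts of the Claim follow.

Let $c$ be the restriction of $b-du$ to the $p$-edges. A cycle $z$ of $\Lambda_p$ involves finitely many $p$-edges. Apply the Claim to the set of their endpoints. For almost all $g$, the cochain $c$ agrees on $gz$ with a coboundary $df$, so $c(gz)=0$. Hence $c$ is admissible.

Now apply the Claim to $Q_0$. The finitely many exceptional translates of $Q_0$ miss some closed neighborhood $N$ of $p$. On the edges of $X_F$ in $N$, the cochain $b-du$ is supported on $p$-edges, so it equals $\rho^*c$. Also, $u$ is zero near each boundary point of $N-\{p\}$. Redefine $u$ to be zero outside $N$, leaving $c$ unchanged.
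\end{proof}

\begin{proof} (of Theorem \ref{Seq})
The first assertion is in Lemma \ref{Rep}, and we have seen that $\mu\sigma=0$. By Lemma \ref{Mono}, a class in $\ker\mu$ is represented by a flat $F$-cochain $b$. For each $p\in F$ take $u_p$ and $c_p$ from Lemma \ref{Normal}. Both $du_p$ and $\rho_p^*c_p$ are zero near every boundary point other than $p$. Therefore
$$b-\sum_{p\in F}(du_p+\rho_p^*c_p)$$
is zero near every point of $\partial X$. By compactness of $\bar X$ it is finite. So $[b]$ lies in the image of $\sigma$, and the sequence is exact.

To study $\ker\sigma$, we may assume $F\ne\emptyset$. Let $\cL$ be the group of locally constant functions $\partial X-F\to\Z$. Let $\cL_0$ be the subgroup of sums $\sum_{p\in F}f_p\circ\rho_p$ with $f_p:\cE_p\to\Z$. If $|F|=1$, then $\cL=\cL_0$.

In general $\cL/\cL_0$ is finitely generated. Indeed, the components of $\partial X-F$ are open, and the frontier of each is a nonempty subset of $F$. A component with frontier $\{p\}$ is itself a member of $\cE_p$. So $\cL/\cL_0$ is generated by the characteristic functions of the components with at least two frontier points. Choose disjoint open neighborhoods of the points of $F$ in $\partial X$. Each such component meets the complement of their union. This complement is a compact subset of $\partial X-F$, so it meets only finitely many components.

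Consider the group of tuples $((c_p)_{p\in F},w)$, where each $c_p$ is admissible on $\Lambda_p$, $w$ is a function on the vertices of $X_F$, and $\sum\rho_p^*c_p-dw$ is finite. By Lemma \ref{Rep}(3), this group maps onto $\ker\sigma$. It also maps to $\cL/\cL_0$, by taking the boundary values of $w$. We show that a tuple with trivial image in $\cL/\cL_0$ has $[c_p]=0$ for all $p$. Then $\ker\sigma$ is a quotient of a subgroup of $\cL/\cL_0$, which proves the theorem.

Suppose that the boundary values of $w$ are $\sum f_p\circ\rho_p$. Replace $c_p$ by $c_p-df_p$ and $w$ by $w-\sum f_p\circ\rho_p$. Now $w$ is zero near every point of $\partial X-F$. Fix $p\in F$, and note that $dw=\rho_p^*c_p$ near $p$.

Let $x$ be a vertex of $X_p$, and let $\gamma$ be a ray in $X_p$ from $x$ that converges to a point of the component $\rho_p(x)$. It crosses finitely many $p$-edges, and these form a cycle $z$ in $\Lambda_p$. By Lemma \ref{Para}, for almost all $g\in P_p$ the closure of $g\gamma$ lies in $Y_F$, in the region where $dw=\rho_p^*c_p$. Summing along $g\gamma$ gives $w(gx)=-c_p(gz)$. Thus $w(gx)=0$ for almost all $g\in P_p$.

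There are finitely many orbits of $p$-edges, so $w$ is zero at both ends of almost every $p$-edge. Since $c_p=dw$ on almost every $p$-edge, $c_p$ is finite, and $[c_p]=0$.
\end{proof}

\section{Accessibility without Finite Presentations}\label{Acc}

A finitely generated group is {\it accessible} if it splits as a finite graph of groups with finite edge groups and vertex groups having at most one end. There are inaccessible finitely generated groups \cite{Dun93}, so the reduction in Section \ref{Cors} needs the following result. Its proof is a combinatorial form of M. Dunwoody's track argument \cite{Dun85} (compare \cite{GS91}), with Lemma \ref{Count} taking the place of simple connectivity.

\begin{theorem}\label{Access}
If $P$ is finitely generated and $H^2(P,\Z P)$ is countable, then $P$ is accessible.
\end{theorem}

\begin{proof}
Let $\Theta$ be a locally finite Cayley graph of $P$. By Lemma \ref{Count} there is $R$ such that every finite cochain vanishing on all loops of length at most $R$ is exact.

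By \cite[II.2.7 and II.2.20]{DD89}, the Boolean algebra of vertex sets with finite coboundary is generated by a $P$-invariant nested family $\cN$ of proper nonempty sets, each of which is connected and has connected complement. We take $\cN$ closed under complements. It suffices to show that $\cN$ has finitely many orbits. Then any two ends of $\Theta$ are separated by a bounded number of edges, and $P$ is accessible by \cite[Theorem 1.1]{TW93}.

Let $\cN_0\subset\cN$ be a nonempty finite union of orbits, closed under complements. Each edge of $\Theta$ lies in the coboundary of only finitely many members of $\cN_0$. So there are a $P$-tree $T$, possibly with inversions, and an equivariant map $\nu:\Theta^0\to T^0$, such that taking preimages is a bijection from the half-trees of $T$ to $\cN_0$ \cite[Section II.1]{DD89}.

We claim that every vertex $t$ of $T$ is the median of $\nu(x),\nu(y),\nu(z)$ for some vertices $x,y,z$, not necessarily distinct, on a loop of length at most $R$. Suppose $t$ is not. Then $t$ is not in the image of $\nu$, and the vertices of each such loop map into at most two components of $T-\{t\}$.

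Let $A\in\cN_0$ be the preimage of one component. Some edge of $\Theta$ goes from $A$ to the preimage $A'$ of another. Let $a$ be the finite cochain that is $1$ on the edges from $A$ to $A'$, is $-1$ on their reverses, and is zero elsewhere. A loop of length at most $R$ that uses such an edge lies in $A\cup A'$, so $a$ vanishes on it. Hence $a=du$ for some $u$. Both $A$ and its complement are connected, so $u$ is constant on each. Therefore every edge leaving $A$ ends in $A'$. By symmetry every edge leaving $A'$ ends in $A$, so $A'$ is the complement of $A$. Two distinct edges of $T$ then define the same partition of $\Theta^0$, a contradiction.

By the claim, the number $m_0$ of orbits of vertices of $T$ is bounded independently of $\cN_0$. Let $m_1$ be the number of orbits of unoriented edges. An invariant set of edges is the coboundary of a function $\chi:T^0\to\Z/2$, and $g\mapsto\chi(gt)-\chi(t)$ is a homomorphism $P\to\Z/2$ independent of $t$. This homomorphism depends linearly on the set of edges, and is trivial only when $\chi$ is invariant. Hence
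$$m_1\le m_0+\dim\Hom(P,\Z/2).$$
So the number of orbits in $\cN_0$ is bounded, and $\cN$ has finitely many orbits.
\end{proof}

\section{The Proof of Theorem \ref{Main}}\label{PMain}

Suppose first that $H^2(G,\Z G)$ is free abelian. It is countable by Lemma \ref{Count}, and so (i) holds by Lemma \ref{Retract}. Let $p$ be the point fixed by $P\in\cP$. Theorem \ref{Seq}, with $F=\{p\}$, embeds $H^2(P,\cC_P;\Z P)$ in $H^2(G,\Z G)$. This gives (ii).

Conversely, suppose that (i) and (ii) hold for every $P\in\cP$, and hence for every conjugate $P_v$. Apply Theorem \ref{Seq} to a finite set $F\subset V$. The domain of $\sigma$ is free abelian. The kernel of $\sigma$ is finitely generated, so it lies in a finitely generated direct summand. The image of $\sigma$ is thus the direct sum of a free abelian group and a finitely generated group. It is torsion-free by Lemma \ref{Model}, and is therefore free. The image of $\mu$ is a countable subgroup of a product of copies of $\Z$, so it is free as well. Hence $A_F$ is free abelian.

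Let $A$ be a subgroup of $H^2(G,\Z G)$ of finite rank. A maximal independent subset of $A$ is finite, so it lies in some $A_F$. Every element of $A$ then has a nonzero multiple in $A_F$. The groups $H^2(P_v,\Z P_v)$ are torsion-free, so $r_v(A)=0$ for all $v\notin F$. Thus $A\subset A_F$, and $A$ is free. Since $H^2(G,\Z G)$ is countable and torsion-free, Pontryagin's criterion shows that it is free abelian. $\Box$

\end{document}
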